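\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\AZ}{\mathsf A}
\newcommand{\QZ}{\mathsf Q}
\newcommand{\ot}{\otimes}
\newcommand{\vv}{{\vee\vee}}
\newcommand{\blank}{{-}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Ad}{\mathrm{Ad}}
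\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{Cancellation, monadicity and the anti-double of a Hopf monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halbig and Zorman showed that a Hopf monad on a pivotal category has a pair in involution precisely when the unit object is a module over its anti-Drinfeld double, and precisely when its double and anti-double are isomorphic.
We derive this from Beck's monadicity theorem and a cancellation property of half-braidings, without distributive laws.
The same property yields their theorem for rigid categories.
We also replace their example of a non-induced pivotal structure by a category with eight morphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the correspondence, due to Halbig and Zorman \cite{HZ}, between pairs in involution of a Hopf monad and isomorphisms of its Drinfeld and anti-Drinfeld double.
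The argument has two steps.
First, we show that an invertible tensor factor can be cancelled from a half-braiding.
Second, we apply Beck's theorem directly to the forgetful functor from a twisted centre to the base category.
Every statement about the doubles can then be read off from their modules.

\subsection*{The case of Hopf algebras}

Anti-Yetter--Drinfeld modules were introduced in \cite{HKRS} as coefficients for Hopf cyclic cohomology.
Over a finite-dimensional Hopf algebra they are the modules of an algebra, the anti-Drinfeld double.
The one-dimensional ones come from pairs in involution, that is, from a group-like and a character whose adjoint actions differ by the square of the antipode.
The model for everything below is a result of Hajac and Sommerh\"auser.

\begin{theorem}[{\cite[Theorem~3.4]{Hal}}]\label{thm:hopf}
For a finite-dimensional Hopf algebra, the existence of a pair in involution, of a one-dimensional anti-Yetter--Drinfeld module, and of an algebra isomorphism between the Drinfeld and anti-Drinfeld double are equivalent.
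\end{theorem}

\subsection*{Twisted centres and quasi-pivotality}

For a rigid category $\C$, twisting the Drinfeld centre $\ZZ(\C)$ by the double dual functor produces the anti-Drinfeld centre $\AZ(\C)$.
Pairs in involution are replaced by the quasi-pivotal structures studied by Shimizu \cite{Shi}.
The first of the two extensions of Theorem~\ref{thm:hopf} in \cite{HZ} is the following; we prove it, as a bijection, in Theorem~\ref{thm:rigid}.

\begin{theorem}[{\cite[Section~4]{HZ}}]\label{thm:rigid-intro}
For a rigid category $\C$ these conditions are equivalent:
\begin{enumerate}
\item $\C$ has a quasi-pivotal structure.
\item Some object of $\AZ(\C)$ is invertible in $\C$.
\item $\ZZ(\C)$ and $\AZ(\C)$ are equivalent as $\ZZ(\C)$-module categories.
\end{enumerate}
\end{theorem}

Halbig and Zorman also show, by means of a presentation and the category of tangles, that a pivotal structure on $\ZZ(\C)$ need not come from a quasi-pivotal structure on $\C$.
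Proposition~\ref{prop:example} obtains this by counting.

\subsection*{The double and anti-double}

Building on work of Day and Street \cite{DS}, Brugui\`eres and Virelizier \cite{BV12} constructed the double $D(H)$ of a Hopf monad $H$.
The anti-double $Q(H)$ of \cite{HZ} is a comodule monad over it.
Our main subject is the second extension of Theorem~\ref{thm:hopf}.

\begin{theorem}[{\cite[Section~6]{HZ}, \cite[Theorem~6.44]{Zor}}]\label{thm:monad-intro}
Suppose that a Hopf monad $H$ on a rigid category $\V$ admits a double and an anti-double. These conditions are equivalent:
\begin{enumerate}
\item The unit $1\in\V$ carries a $Q(H)$-module structure.
\item $Q(H)\cong D(H)$ as comodule monads over $D(H)$.
\item $Q(H)\cong D(H)$ as monads.
\end{enumerate}
If $\phi$ is a pivotal structure on $\V$, they are also equivalent to:
\begin{enumerate}[resume]
\item $H$ has a pair in involution with respect to $\phi$.
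\end{enumerate}
\end{theorem}

To identify the modules of $Q(H)$, the original proof lifts centralisers compatibly with their coactions, passes to distributive laws of comodule monads, and uses the reconstruction theory of \cite{HZ2}.
It then calls on the theory behind Theorem~\ref{thm:rigid-intro} to compare the doubles and to reach pairs in involution.
The account in Zorman's thesis \cite{Zor} is based on that proof.

We avoid these steps.
Half-braidings descend along coequalisers, so Beck's theorem identifies the modules at once.
A module structure on $1$ then lies over a character of $H$, and characters are invertible on the nose.
Cancelling this character gives an isomorphism of categories over $\V$, and hence one of monads.
The outcome, Theorem~\ref{thm:monad}, is slightly sharper than Theorem~\ref{thm:monad-intro}: it needs only two left adjoints in place of coends, and it gives explicit bijections.

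Several ingredients are not new.
Tensoring with the one-dimensional object is the mechanism used by Panaite and Staic for Hopf algebras \cite[Section~4]{PS}, and by Halbig and Zorman for Hopf monads.
That centres inherit colimits is well known, see \cite[Theorem~2.4]{Gho}.
Testing natural transformations on modules, in particular the square of the antipode, goes back to \cite[Sections~1 and~7]{BV07} and is used in \cite{HZ} too.
Our contribution is the shorter route through these ideas.
No result of \cite{HZ,HZ2,Zor} is used.

\subsection*{Outline}

Section~\ref{sec:centres} contains the cancellation lemma.
Section~\ref{sec:rigid} treats Theorem~\ref{thm:rigid-intro} and the counterexample, and is not needed afterwards.
In Section~\ref{sec:doubles} we obtain the doubles from Beck's theorem and check that they are the ones of \cite{HZ}.
Theorem~\ref{thm:monad-intro} is proved in Section~\ref{sec:pairs}.

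\section{Rigid categories, twisted centres and cancellation}\label{sec:centres}

Monoidal categories are strict, and inside tensor products we write $X$ for $\id_X$.
In a rigid category the left dual $X^\vee$ comes with $\ev_X\colon X^\vee\ot X\to 1$ and $\coev_X\colon 1\to X\ot X^\vee$.
We choose $1^\vee=1$ with $\ev_1=\coev_1=\id_1$.
As is customary, the coherence isomorphisms of strong monoidal functors, such as the autoequivalence $(\blank)^\vv$, are left out of formulas.
A \emph{pivotal structure} is a monoidal natural isomorphism $\Id\to(\blank)^\vv$.
An object $X$ is \emph{invertible} if $\ev_X$ and $\coev_X$ are isomorphisms.
Equivalently, $X\ot\blank$, or $\blank\ot X$, is an equivalence.

\subsection{Half-braidings}

Let $L$ and $R$ be strong monoidal endofunctors of a rigid category $\C$.

\begin{definition}
A \emph{half-braiding} on $M\in\C$ is a family $\sigma_Y\colon M\ot RY\to LY\ot M$, natural in $Y\in\C$, with
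\begin{equation}\label{eq:hexagon}
\sigma_1=\id_M,\qquad \sigma_{Y\ot W}=(LY\ot\sigma_W)(\sigma_Y\ot RW).
\end{equation}
The pairs $(M,\sigma)$ form the \emph{twisted centre} $\ZZ({}_L\C_R)$.
A morphism $(M,\sigma)\to(N,\tau)$ is an arrow $h\colon M\to N$ with $(LY\ot h)\sigma_Y=\tau_Y(h\ot RY)$ for all $Y$.
We omit identity functors from the notation and put
\[
\AZ(\C)=\ZZ(\C_{(\blank)^\vv}),\qquad \QZ(\C)=\ZZ({}_{(\blank)^\vv}\C).
\]
\end{definition}

Half-braidings are often required to be invertible. By a standard argument, this is automatic.

\begin{lemma}\label{lem:invertible}
Every half-braiding is invertible.
\end{lemma}

\begin{proof}
Let $e\colon Y\ot Y'\to 1$ and $c\colon 1\to Y'\ot Y$ exhibit $Y'$ as a right dual of $Y$, and set
\[
t=(Le\ot M\ot RY)(LY\ot\sigma_{Y'}\ot RY)(LY\ot M\ot Rc).
\]
By \eqref{eq:hexagon} and the naturality of $\sigma$ in $e$ and $c$, we have $t\sigma_Y=M\ot R\big((e\ot Y)(Y\ot c)\big)$ and $\sigma_Yt=L\big((e\ot Y)(Y\ot c)\big)\ot M$. Both are identities.
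\end{proof}

The proof does not use that $L$ and $R$ take values in $\C$.
With $M=1$, it shows that monoidal natural transformations between strong monoidal functors on a rigid category are invertible.

Objects $(M,\sigma)\in\ZZ({}_L\C_K)$ and $(N,\tau)\in\ZZ({}_K\C_R)$ have the product
\begin{equation}\label{eq:glue}
(M,\sigma)\ot(N,\tau)=\big(M\ot N,\ (\sigma_Y\ot N)(M\ot\tau_Y)\big)\in\ZZ({}_L\C_R).
\end{equation}
It is functorial, and strictly associative and unital.
Thus $\ZZ(\C)$ is monoidal, and acts on $\AZ(\C)$ from the left and on $\QZ(\C)$ from the right.

\subsection{Cancelling an invertible object}

\begin{lemma}\label{lem:cancel}
Let $\omega=(\beta,\sigma)\in\ZZ({}_L\C)$ with $\beta$ invertible.
Then $\omega\ot\blank\colon\ZZ(\C)\to\ZZ({}_L\C)$ is an equivalence.
If $\beta\ot\blank$ is an automorphism of $\C$, then $\omega\ot\blank$ is an isomorphism of categories.

Likewise, $\blank\ot\alpha\colon\ZZ(\C)\to\ZZ(\C_R)$ is an equivalence whenever $\alpha\in\ZZ(\C_R)$ is invertible in $\C$.
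\end{lemma}

\begin{proof}
Since $\beta\ot\blank$ is fully faithful and $\sigma_Y$ is invertible,
\[
\C(M\ot W,\,Y\ot N)\to\C(\beta\ot M\ot W,\,LY\ot\beta\ot N),\qquad
t\mapsto\hat t=(\sigma_Y\ot N)(\beta\ot t)
\]
is a bijection. It is natural in $M$, $N$, $W$ and $Y$.
For any family $\tau_Y\colon M\ot Y\to Y\ot M$, the equations \eqref{eq:hexagon} for $\sigma$ give
\[
\hat\tau_1=\beta\ot\tau_1,\qquad
(LY\ot\hat\tau_W)(\hat\tau_Y\ot W)=\big((Y\ot\tau_W)(\tau_Y\ot W)\big)^{\wedge}.
\]
Hence $\tau$ is a half-braiding on $M$ if and only if $\hat\tau$ is one on $\beta\ot M$.
By naturality of the bijection, $h$ commutes with $\tau$ and $\tau'$ if and only if $\beta\ot h$ commutes with $\hat\tau$ and $\hat\tau'$.
So $\omega\ot\blank$ is fully faithful, and each object lying over $\beta\ot M$ equals $\omega\ot(M,\tau)$ for exactly one $\tau$.
As half-braidings can be transported along isomorphisms, the first two claims follow.
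For $\alpha=(\beta,\sigma)$, argue in the same way with $t\mapsto(t\ot\beta)(M\ot\sigma_W)$.
\end{proof}

\section{Quasi-pivotal structures and twisted centres}\label{sec:rigid}

In this section $\C$ is rigid and $R=(\blank)^\vv$.
Cancellation supplies the module equivalences in Theorem~\ref{thm:rigid-intro}.
To see that there are no others we dualise a half-braiding, following \cite[Section~4]{HZ}.

\subsection{The correspondence for rigid categories}

\begin{definition}
A \emph{quasi-pivotal structure} consists of an invertible object $\beta$ and a natural isomorphism $\rho_Y\colon Y\to\beta\ot RY\ot\beta^\vee$ that is monoidal:
\begin{equation}\label{eq:qpiv}
\rho_1=\coev_\beta,\qquad
\rho_{Y\ot W}=(\beta\ot RY\ot\ev_\beta\ot RW\ot\beta^\vee)(\rho_Y\ot\rho_W).
\end{equation}
Two such structures are \emph{equivalent} if they differ by transport along an isomorphism $\beta\cong\beta'$.
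We write $\Pic\AZ(\C)$ for the isomorphism classes of those objects of $\AZ(\C)$ that are invertible in $\C$.
\end{definition}

\begin{theorem}\label{thm:rigid}
There are bijections between
\begin{enumerate}
\item the equivalence classes of quasi-pivotal structures on $\C$,
\item the elements of $\Pic\AZ(\C)$, and
\item the isomorphism classes of $\ZZ(\C)$-module equivalences $\ZZ(\C)\to\AZ(\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For invertible $\beta$, the formula $\rho_Y=(\sigma_Y^{-1}\ot\beta^\vee)(Y\ot\coev_\beta)$ matches the natural isomorphisms $\sigma_Y\colon\beta\ot RY\to Y\ot\beta$ with the natural isomorphisms $\rho_Y\colon Y\to\beta\ot RY\ot\beta^\vee$.
By the snake identities it turns \eqref{eq:hexagon} into \eqref{eq:qpiv}, and it commutes with transport along isomorphisms.
This identifies (i) with (ii).

A module functor $\Phi\colon\ZZ(\C)\to\AZ(\C)$ satisfies $\Phi\cong\blank\ot\Phi(1)$.
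So $\Phi\mapsto\Phi(1)$ is a bijection from isomorphism classes of module functors to those of objects $\alpha=(M,\sigma)$ of $\AZ(\C)$.
If $M$ is invertible, $\blank\ot\alpha$ is an equivalence by Lemma~\ref{lem:cancel}.

Conversely, let $\blank\ot\alpha$ be an equivalence. Put
\[
\sigma'_Y=(\ev_M\ot RY\ot M^\vee)(M^\vee\ot\sigma_Y^{-1}\ot M^\vee)(M^\vee\ot Y\ot\coev_M).
\]
The snake identities show that $\sigma'$ inherits \eqref{eq:hexagon} from $\sigma$, and that
\begin{align*}
(M\ot\sigma'_Y)(\coev_M\ot Y)&=(\sigma_Y^{-1}\ot M^\vee)(Y\ot\coev_M),\\
(RY\ot\ev_M)(\sigma'_Y\ot M)&=(\ev_M\ot RY)(M^\vee\ot\sigma_Y^{-1}).
\end{align*}
Thus $\alpha'=(M^\vee,\sigma')$ lies in $\QZ(\C)$, and $\coev_M\colon1\to\alpha\ot\alpha'$ and $\ev_M\colon\alpha'\ot\alpha\to1$ commute with the half-braidings.
They make $\blank\ot\alpha'$ right adjoint to the equivalence $\blank\ot\alpha$.
The unit of this adjunction is invertible, so $M\ot M^\vee\cong1$.
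Now choose $Y$ with $RY\cong M^\vee$. Then $\sigma_Y$ gives $Y\ot M\cong M\ot RY\cong1$.
Hence the endofunctor $\blank\ot M$ of $\C$ has a quasi-inverse on each side, and $M$ is invertible.
\end{proof}

\subsection{A pivotal structure that is not induced}

Each element of $\Pic\AZ(\C)$ induces a pivotal structure on $\ZZ(\C)$.
Shimizu \cite{Shi} proved that for finite tensor categories all pivotal structures arise in this way.
The failure in general is shown in \cite[Section~4]{HZ}, see also \cite[Theorem~4.50]{Zor}.
It is already visible in the familiar centre of a categorical group.

\begin{proposition}\label{prop:example}
There is a rigid category $\C$ with two objects and eight morphisms such that $\Pic\AZ(\C)$ has $8$ elements and $\ZZ(\C)$ has $64$ pivotal structures.
\end{proposition}

\begin{proof}
For abelian groups $G$ and $A$, let $\C(G,A)$ have the elements of $G$ as objects, a copy of $A$ as the endomorphisms of each object, and no other morphisms.
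Addition makes it monoidal.
It is rigid with $x^\vee=-x$ and identities as evaluations and coevaluations, and its double dual functor is the identity.
As $A$ is abelian, every family of endomorphisms is natural.
So pivotal structures are homomorphisms $G\to A$, and so are the half-braidings on any object.
An endomorphism commutes with two half-braidings exactly when they are equal, and \eqref{eq:glue} adds them.
For $\C=\C(G,A)$ we therefore get
\[
\AZ(\C)=\ZZ(\C)\cong\C\big(G\times\Hom(G,A),\,A\big).
\]
Take $G=\mathbb Z/2$ and $A=(\mathbb Z/2)^2$. Then $G\times\Hom(G,A)\cong(\mathbb Z/2)^3$ has $8$ elements and admits $4^3$ homomorphisms to $A$.
\end{proof}

\section{Twisted centres as categories of modules}\label{sec:doubles}

We use the terminology of \cite{BV07}.
The modules $(M,\vartheta_M)$ of a monad $(T,\mu,\eta)$ on $\V$ form the category $\V^T$.
A functor between such categories is \emph{over $\V$} if it commutes with the forgetful functors.
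A \emph{bimonad} is an oplax monoidal functor $(T,\Delta,\varepsilon)$ with a monad structure whose $\mu$ and $\eta$ are oplax monoidal.
Its modules form a monoidal category, with $\vartheta_{M\ot N}=(\vartheta_M\ot\vartheta_N)\Delta_{M,N}$ and $\vartheta_1=\varepsilon$.

A \emph{comodule monad} \cite{AC} over a bimonad $D$ is, for us, a monad $Q$ on $\V$ with a coassociative and counital natural coaction $\delta_{X,Y}\colon Q(X\ot Y)\to QX\ot DY$ such that
\begin{equation}\label{eq:comodule}
\delta_{X,Y}\,\eta_{X\ot Y}=\eta_X\ot\eta_Y,\qquad
\delta_{X,Y}\,\mu_{X\ot Y}=(\mu_X\ot\mu_Y)\,\delta_{QX,DY}\,Q(\delta_{X,Y}).
\end{equation}
An example is $D$ itself, with $\delta=\Delta$.
A \emph{morphism of comodule monads} $f\colon Q\to D$ is a morphism of monads with $(f_X\ot DY)\delta_{X,Y}=\Delta_{X,Y}f_{X\ot Y}$.

\subsection{Testing on modules}

The next lemma collects elementary facts from \cite[Section~1]{BV07}.

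\begin{lemma}\label{lem:test}
Let $\V$ be a monoidal category.
\begin{enumerate}
\item Let $T_1,\dots,T_n$ be monads on $\V$ and $P\colon\V^n\to\V$ a functor. Then
\[
u\mapsto u^\sharp,\qquad u^\sharp_{M_1,\dots,M_n}=(\vartheta_{M_1}\ot\dots\ot\vartheta_{M_n})\,u_{M_1,\dots,M_n}
\]
is a bijection from natural transformations $P(X_1,\dots,X_n)\to T_1X_1\ot\dots\ot T_nX_n$ to families $P(M_1,\dots,M_n)\to M_1\ot\dots\ot M_n$ natural in the modules $M_i\in\V^{T_i}$.
\item Let $T$ and $T'$ be monads on $\V$. Every functor $\V^{T'}\to\V^T$ over $\V$ has the form $(M,\vartheta)\mapsto(M,\vartheta f_M)$ for a unique natural transformation $f\colon T\to T'$.
This $f$ is a morphism of monads, and it is invertible if the functor is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inverse evaluates a family at the free modules $T_iX_i$ and precomposes with $P(\eta_{X_1},\dots,\eta_{X_n})$.
One composite is the identity since $\mu\,T_i(\eta)=\id$.
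The other is the identity since $\vartheta_M$ is a module morphism with $\vartheta_M\eta_M=\id$.

(ii) The functor is a natural family of actions $TM\to M$, so $f$ exists and is unique by (i).
The action axioms for $\vartheta f_M$ say $(f\eta)^\sharp=\eta'^\sharp$ and $(f\mu)^\sharp=(\mu'f_{T'}T(f))^\sharp$, so $f$ is a morphism of monads.
By uniqueness, an inverse functor yields an inverse of $f$.
\end{proof}

\subsection{The double and anti-double}

From now on $\V$ is rigid and $(H,\mu,\eta,\Delta^H,\varepsilon^H)$ is a \emph{Hopf monad} on it, that is, a bimonad for which $\C=\V^H$ is rigid.
The forgetful functor $U\colon\C\to\V$ is strict monoidal, and we write $F$ for its left adjoint.
By \cite[Theorem~3.8]{BV07}, $H$ has a left antipode, a natural transformation $s_X\colon H((HX)^\vee)\to X^\vee$.
The left dual of $M\in\C$ is $M^\vee$ with the action
\begin{equation}\label{eq:dual}
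\vartheta_{M^\vee}=s_M\,H(\vartheta_M^\vee)
\end{equation}
and with the evaluation and coevaluation of $\V$.

We use Beck's theorem in its strict form \cite[Theorem~VI.7.1]{ML}.
Let $G\colon\mathcal A\to\V$ have a left adjoint, with associated monad $T$.
The comparison functor $\mathcal A\to\V^T$ is an isomorphism of categories if and only if, for every parallel pair $p,p'$ in $\mathcal A$, each split coequaliser of $Gp,Gp'$ lifts uniquely to an arrow out of the codomain of $p$, and this lift is a coequaliser of $p,p'$.

\begin{proposition}\label{prop:monadic}
Let $L\colon\C\to\C$ be strong monoidal.
If the forgetful functor $\ZZ({}_L\C)\to\C\to\V$ has a left adjoint, then its comparison functor is an isomorphism of categories.
\end{proposition}

\begin{proof}
Let $p,p'$ be parallel morphisms with codomain $(M,\sigma)$ that have a split coequaliser in $\V$.
By Beck's theorem for $U$, it lifts uniquely to a coequaliser $q\colon M\to N$ in $\C$.
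Since $\blank\ot Y$ has a right adjoint, $q\ot Y$ is a coequaliser of $p\ot Y$ and $p'\ot Y$.
The arrow $(LY\ot q)\sigma_Y$ coequalises this pair, so there is a unique $\tau_Y\colon N\ot Y\to LY\ot N$ with
\[
\tau_Y(q\ot Y)=(LY\ot q)\sigma_Y.
\]
Naturality and \eqref{eq:hexagon} for $\tau$ may be checked after precomposing with the epimorphisms $q\ot Y$, where they follow from the same properties of $\sigma$.
For the same reason, an arrow $h$ out of $N$ commutes with the half-braidings as soon as $hq$ does.
So $q$ lifts uniquely to $\ZZ({}_L\C)$ and is a coequaliser there.
\end{proof}

\begin{definition}\label{def:doubles}
We say that $H$ \emph{admits a double and an anti-double} if the forgetful functors $\ZZ(\C)\to\V$ and $\QZ(\C)\to\V$ have left adjoints.
The associated monads on $\V$ are the \emph{double} $D=D(H)$ and the \emph{anti-double} $Q=Q(H)$.
\end{definition}

By Proposition~\ref{prop:monadic} we may identify $\V^D=\ZZ(\C)$ and $\V^Q=\QZ(\C)$.
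We write $a_M$ for the action of $D$ or $Q$ on an object $M$ of these categories.
The product \eqref{eq:glue} and Lemma~\ref{lem:test}(i) give a unique natural $\delta_{X,Y}\colon Q(X\ot Y)\to QX\ot DY$ with
\begin{equation}\label{eq:coaction}
a_{M\ot N}=(a_M\ot a_N)\,\delta_{M,N}\qquad\text{for all }M\in\V^Q,\ N\in\V^D.
\end{equation}
Taking $M\in\V^D$ instead defines $\Delta_{X,Y}\colon D(X\ot Y)\to DX\ot DY$, and we let $\varepsilon\colon D1\to1$ be the action on the unit of $\ZZ(\C)$.

These data make $D$ a bimonad and $Q$ a comodule monad over it, again by Lemma~\ref{lem:test}(i).
Indeed, after applying $\sharp$, both sides of the coassociativity law become $a_{M\ot N\ot N'}$, and both sides of a counit law become $a_M$.
The equations \eqref{eq:comodule} become the action axioms for $a_{M\ot N}$, and the compatibility of $\varepsilon$ with the monad structure says that it is an action.

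\subsection{Comparison with centralisers}

In \cite{BV12,HZ} the doubles are defined by coends.
We recall this definition in order to confirm that it is an instance of ours.

Let $L$ be $\Id_\C$ or $(\blank)^\vv$, and suppose that the coends $T_LM=\int^{Y\in\C}(LY)^\vee\ot M\ot Y$ exist in $\C$.
Equivalently, there are universal families $\chi^L_{M,Y}\colon M\ot Y\to LY\ot T_LM$ natural in $Y$.
The \emph{centraliser} $T_L$ is a monad with unit $\chi^L_{M,1}$, whose multiplication is determined by
\[
(LY\ot LW\ot\mu_M)(LY\ot\chi^L_{T_LM,W})(\chi^L_{M,Y}\ot W)=\chi^L_{M,Y\ot W}.
\]
For $t\colon T_LM\to M$ and $\sigma_Y=(LY\ot t)\chi^L_{M,Y}$, the two action axioms for $t$ are thus the two equations \eqref{eq:hexagon} for $\sigma$.
This is the isomorphism $\C^{T_L}\cong\ZZ({}_L\C)$ of \cite{DS} and \cite[Theorems~5.6 and~5.12]{BV12}.
Define $d_{M,N}\colon T_L(M\ot N)\to T_LM\ot T_\Id N$ and $e\colon T_\Id1\to1$ by
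\begin{equation}\label{eq:d}
(LY\ot d_{M,N})\chi^L_{M\ot N,Y}=(\chi^L_{M,Y}\ot T_\Id N)(M\ot\chi^\Id_{N,Y}),\qquad
(Y\ot e)\chi^\Id_{1,Y}=\id_Y.
\end{equation}
The double and anti-double of \cite{HZ} are the monads $UT_LF$ of the composite adjunctions between $\V$ and $\C^{T_L}$.
Their comultiplication and coaction are $\delta'_{X,Y}=d_{FX,FY}\,T_L(\Delta^H_{X,Y})$, and the counit of the double is $e\,T_\Id(\varepsilon^H)$.

\begin{proposition}\label{prop:compare}
These monads and structure maps are those of Definition~\ref{def:doubles} and \eqref{eq:coaction}.
\end{proposition}

\begin{proof}
Since $\C^{T_L}\cong\ZZ({}_L\C)$, the monads agree.
If $t_M$ is the $T_L$-action on $M$, then $a_M=t_M\,T_L(\vartheta_M)$.
Comparing \eqref{eq:d} with \eqref{eq:glue} shows $t_{M\ot N}=(t_M\ot t_N)d_{M,N}$ and $t_1=e$.
So the counits agree, and naturality of $d$ gives
\[
(a_M\ot a_N)\delta'_{M,N}
=(t_M\ot t_N)\,d_{M,N}\,T_L\big((\vartheta_M\ot\vartheta_N)\Delta^H_{M,N}\big)
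=t_{M\ot N}\,T_L(\vartheta_{M\ot N})=a_{M\ot N}.
\]
Hence $\delta'$ satisfies \eqref{eq:coaction}, which determines it.
\end{proof}

\begin{remark}
The standing assumption of \cite{HZ} is that the coends $\int^{X\in\V}(ULFX)^\vee\ot W\ot X$ exist in $\V$.
This yields the coends $T_LM$, as in \cite[Theorem~7.4]{BV12}.
Indeed, by the adjunction $F\dashv U$, the coend for $W=UM$ is also a coend of $U((LY)^\vee\ot M\ot Y)$ over $Y\in\C$.
Moreover $U$ has a right adjoint, sending $X$ to the right dual of $F(X^\vee)$.
So $H=UF$ preserves colimits, and $U$ creates them.
\end{remark}

\section{Characters, pairs in involution and the anti-double}\label{sec:pairs}

We now examine the objects of $\QZ(\C)$ that lie over $1\in\V$.
Each is a half-braiding on a \emph{character}, by which we mean an $H$-module $\beta$ with $U\beta=1$.
The morphisms $\ev_\beta$ and $\coev_\beta$ are $H$-linear and are identities in $\V$.
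Therefore
\begin{equation}\label{eq:character}
\beta^\vee\ot\beta=1=\beta\ot\beta^\vee\qquad\text{in }\C.
\end{equation}
In particular, the characters form a group, and $\beta\ot\blank$ is an automorphism of $\C$ over $\V$.

Conjugation by $\beta$ is a strict monoidal functor over $\V$.
The action on a dual is the only one making evaluation and coevaluation linear, by uniqueness of duals.
So conjugation commutes with duals, and
\begin{equation}\label{eq:conjugate}
(\beta\ot M\ot\beta^\vee)^\vv=\beta\ot M^\vv\ot\beta^\vee.
\end{equation}

\subsection{Pairs in involution as half-braidings}

Fix a pivotal structure $\phi$ on $\V$ for this subsection.
A \emph{group-like} is a natural transformation $g\colon\Id_\V\to H$ with $\Delta^H_{X,Y}g_{X\ot Y}=g_X\ot g_Y$ and $\varepsilon^Hg_1=\id_1$.
By Lemma~\ref{lem:test}(i), these equations hold if and only if $g^\sharp_{M\ot N}=g^\sharp_M\ot g^\sharp_N$ and $g^\sharp_1=\id_1$.
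Thus $g\mapsto g^\sharp$ identifies group-likes with monoidal natural endomorphisms of $U$.
These are invertible, as noted after Lemma~\ref{lem:invertible}, and the inverse group-like $g^{-1}$ is given by $(g^{-1})^\sharp=(g^\sharp)^{-1}$.

\begin{definition}[\cite{HZ}]
For a group-like $g$ and a character $\beta$, define natural endomorphisms of $H$ by
\begin{align*}
\Ad_{g,X}&=\mu_X\,g_{HX}\,\mu_X\,H(g^{-1}_X),\\
\Ad_{\beta,X}&=(\vartheta_\beta\ot HX\ot\vartheta_{\beta^\vee})(\Delta^H_{1,X}\ot H1)\Delta^H_{X,1},\\
S^2_X&=\phi_{HX}^{-1}\,s_{(HX)^\vee}\,H(s_X^\vee)\,H(\phi_X).
\end{align*}
We call $(g,\beta)$ a \emph{pair in involution} if $\Ad_g=\Ad_\beta\,S^2$.
\end{definition}

\begin{proposition}\label{prop:pairs}
The assignment $(g,\beta)\mapsto(\beta^\vee,\phi g^\sharp)$ is a bijection from the pairs in involution to the objects of $\QZ(\C)$ lying over $1\in\V$.
\end{proposition}

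\begin{proof}
For every $H$-module $M$ we have
\begin{equation}\label{eq:three}
\begin{gathered}
\vartheta_M\Ad_{g,M}=g^\sharp_M\,\vartheta_M\,H(g^\sharp_M)^{-1},\qquad
\vartheta_M\Ad_{\beta,M}=\vartheta_{\beta\ot M\ot\beta^\vee},\\
\vartheta_MS^2_M=\phi_M^{-1}\,\vartheta_{M^\vv}\,H(\phi_M).
\end{gathered}
\end{equation}
The first equation follows from $\vartheta_M\mu_M=\vartheta_MH(\vartheta_M)$ and the naturality of $g$.
The second is the definition of the tensor product of modules.
For the third, apply \eqref{eq:dual} twice and use the naturality of $s$ in $\vartheta_M^\vee$ to get
\[
\vartheta_{M^\vv}=s_{M^\vee}\,H\big(H(\vartheta_M^\vee)^\vee\big)\,H(s_M^\vee)=\vartheta_M^\vv\,s_{(HM)^\vee}\,H(s_M^\vee);
\]
then use $\vartheta_M^\vv\phi_{HM}=\phi_M\vartheta_M$.

Put $N=\beta\ot M\ot\beta^\vee$, a module on the same object as $M$.
By Lemma~\ref{lem:test}(i) and \eqref{eq:three}, $(g,\beta)$ is a pair in involution if and only if
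\[
g^\sharp_M\,\vartheta_M\,H(g^\sharp_M)^{-1}=\phi_M^{-1}\,\vartheta_{N^\vv}\,H(\phi_M)\qquad\text{for all }M.
\]
This says that $\phi_Mg^\sharp_M\colon M\to N^\vv$ is $H$-linear.
By \eqref{eq:conjugate} and \eqref{eq:character}, it is the same to ask that this arrow be $H$-linear as a map $\beta^\vee\ot M\to M^\vv\ot\beta^\vee$.

On the other hand, a half-braiding on $\beta^\vee$ is by definition a monoidal natural transformation $UM\to(UM)^\vv$ that is $H$-linear in just this sense.
Each monoidal natural transformation $UM\to(UM)^\vv$ equals $\phi g^\sharp$ for a unique group-like $g$, and each character equals $\beta^\vee$ for a unique $\beta$.
\end{proof}

\subsection{Isomorphisms between the doubles}

\begin{theorem}\label{thm:monad}
Let $H$ be a Hopf monad on a rigid category $\V$ with double $D$ and anti-double $Q$.
\begin{enumerate}
\item For each action $a\colon Q1\to1$, the arrows
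\[
f^a_X=(a\ot DX)\,\delta_{1,X}\colon QX\to DX
\]
form an isomorphism of comodule monads.
\item Each morphism of monads $f\colon Q\to D$ gives an action $\varepsilon f_1\colon Q1\to1$.
These two constructions are inverse bijections between the actions on $1$ and the morphisms of comodule monads $Q\to D$.
\item For each pivotal structure on $\V$, the actions of $Q$ on $1$ are in bijection with the pairs in involution.
\end{enumerate}
In particular, Theorem~\ref{thm:monad-intro} holds.
\end{theorem}

\begin{proof}
(i) The module $\omega=(1,a)\in\V^Q=\QZ(\C)$ lies over a character.
By \eqref{eq:character} and Lemma~\ref{lem:cancel}, $\omega\ot\blank\colon\V^D\to\V^Q$ is an isomorphism of categories over $\V$.
By \eqref{eq:coaction} it sends $(M,a_M)$ to $(M,a_Mf^a_M)$.
So $f^a$ is an isomorphism of monads by Lemma~\ref{lem:test}(ii).
For $M,N\in\V^D$, the equality $(\omega\ot M)\ot N=\omega\ot(M\ot N)$ reads
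\[
(a_M\ot a_N)(f^a_M\ot DN)\,\delta_{M,N}=(a_M\ot a_N)\,\Delta_{M,N}\,f^a_{M\ot N}.
\]
By Lemma~\ref{lem:test}(i), $f^a$ respects the coactions.

(ii) The arrow $\varepsilon f_1$ is the restriction of the action $\varepsilon$ along $f$.
Counitality gives $\varepsilon f^a_1=a$.
If $f$ respects the coactions, then $(\varepsilon f_1\ot DX)\delta_{1,X}=(\varepsilon\ot DX)\Delta_{1,X}f_X=f_X$.

(iii) This is Proposition~\ref{prop:pairs} together with $\V^Q=\QZ(\C)$.

In Theorem~\ref{thm:monad-intro}, the first condition now implies the second by (i), the second trivially implies the third, and the third implies the first by (ii).
The first and fourth are equivalent by (iii).
Proposition~\ref{prop:compare} shows that this covers the doubles as defined in \cite{HZ}.
\end{proof}

The double and anti-double of the identity monad are called the central and anti-central monad.
We recover the pivotality criterion of \cite[Section~6]{HZ}.

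\begin{corollary}
A rigid category that admits a central and an anti-central monad has a pivotal structure if and only if these two monads are isomorphic.
\end{corollary}

\begin{proof}
For $H=\Id_\V$, an object of $\QZ(\V)$ over $1$ is a monoidal natural transformation $\Id_\V\to(\blank)^\vv$.
By Lemma~\ref{lem:invertible} this is a pivotal structure, so Theorem~\ref{thm:monad} applies.
\end{proof}

\begin{thebibliography}{HKRS04}

\bibitem[AC12]{AC}
M.~Aguiar and S.~U.~Chase.
Generalized Hopf modules for bimonads.
arXiv:1212.3539, 2012.

\bibitem[BV07]{BV07}
A.~Brugui\`eres and A.~Virelizier.
Hopf monads.
\emph{Adv. Math.} 215:679--733, 2007.

\bibitem[BV12]{BV12}
A.~Brugui\`eres and A.~Virelizier.
Quantum double of Hopf monads and categorical centers.
\emph{Trans. Amer. Math. Soc.} 364:1225--1279, 2012.

\bibitem[DS07]{DS}
B.~Day and R.~Street.
Centres of monoidal categories of functors.
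\emph{Contemp. Math.} 431:187--202, 2007.

\bibitem[Gho22]{Gho}
A.~Ghobadi.
Hopf monads: a survey with new examples and applications.
arXiv:2205.05310, 2022.

\bibitem[HKRS04]{HKRS}
P.~M.~Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser.
Stable anti-Yetter--Drinfeld modules.
\emph{C. R. Math. Acad. Sci. Paris} 338:587--590, 2004.

\bibitem[Hal21]{Hal}
S.~Halbig.
Generalized Taft algebras and pairs in involution.
\emph{Comm. Algebra} 49, 2021.

\bibitem[HZ24a]{HZ2}
S.~Halbig and T.~Zorman.
Diagrammatics for comodule monads.
\emph{Appl. Categ. Structures} 32, no.~27, 2024.

\bibitem[HZ24b]{HZ}
S.~Halbig and T.~Zorman.
Pivotality, twisted centres, and the anti-double of a Hopf monad.
\emph{Theory Appl. Categ.} 41:86--149, 2024. arXiv:2201.05361.

\bibitem[ML98]{ML}
S.~Mac~Lane.
\emph{Categories for the Working Mathematician}.
Second edition, Springer, 1998.

\bibitem[PS07]{PS}
F.~Panaite and M.~D.~Staic.
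Generalized (anti) Yetter--Drinfeld modules as components of a braided T-category.
\emph{Israel J. Math.} 158:349--365, 2007. arXiv:math/0503413.

\bibitem[Shi16]{Shi}
K.~Shimizu.
Pivotal structures of the Drinfeld center of a finite tensor category.
arXiv:1608.05905, 2016.

\bibitem[Zor25]{Zor}
T.~Zorman.
\emph{Categorical Reconstruction Theory}.
Dissertation, Technische Universit\"at Dresden, 2025. arXiv:2602.19860.

\end{thebibliography}

\end{document}
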